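\documentclass[10pt]{amsart}
\usepackage[paper=a4paper,text={140mm,215mm},centering]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\CP{\mathbb{CP}}
\def\cL{\mathcal{L}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fr{\mathfrak{r}}
\def\fj{\mathfrak{j}}
\def\Ker{\operatorname{Ker}}
\def\diag{\operatorname{diag}}
\def\rhot{\rho^{(2)}}

\begin{document}

\title{Hidden torsion at the bottom of the transfinite lower central series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cha and Orr found hyperbolic 3-manifolds with local hidden torsion in the
$\omega$-th term of the lower central series, and used it to separate homology
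cobordism classes. We replace $\omega$ by all ordinals at once. For every odd
$n>1$ we construct a closed orientable hyperbolic 3-manifold whose group has an
element that lies in every term of the transfinite lower central series and has
order $n$ in the homology localization. We also construct infinitely many
homology equivalent hyperbolic 3-manifolds which are not homology cobordant,
even after taking products with $\CP^2$, although their Cheeger-Gromov
invariants agree over every torsion-free group and every transfinitely nilpotent
group. Finally, we show that in dimension three neither of the two notions of
hidden torsion implies the other.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{homology cobordism} between closed manifolds $M$ and $M'$ is a compact
topological cobordism $W$ with $H_*(W,M)=H_*(W,M')=0$. It can change the
fundamental group $\pi$ drastically, but it preserves the Vogel-Levine homology
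localization $\widehat\pi$. Most invariants used to study homology cobordism of
3-manifolds, and concordance of knots and links, come from nilpotent or
torsion-free groups. One would like to know how much of $\widehat\pi$ these
groups miss, and whether the part they miss matters geometrically.

The natural scale for this question is the transfinite lower central series:
$G_1=G$, $G_{\kappa+1}=[G,G_\kappa]$, and
$G_\kappa=\bigcap_{\lambda<\kappa}G_\lambda$ for limit ordinals $\kappa$. We
write $G_\infty$ for the intersection of the $G_\kappa$ over \emph{all}
ordinals. The group $G$ is \emph{transfinitely nilpotent} if $G_\infty=1$.

\subsection{Deep torsion and main results}

Following Cha and Orr \cite{CO13}, an element of infinite order in a group $G$
is \emph{local hidden torsion} if its image in $\widehat G$ is nontrivial and of
finite order. They constructed hyperbolic 3-manifolds with local hidden torsion
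of odd prime order in $\pi_\omega$ \cite[Theorem~1.1]{CO13}. By tying knots along
it they obtained their main result \cite[Theorem~1.2]{CO13}: an infinite family
of homology equivalent hyperbolic 3-manifolds, pairwise not homology cobordant,
which torsion-free groups and finite $p$-groups cannot tell apart. In their
examples the very next term of the series detects the torsion, since
$\widehat\pi_{\omega+1}=1$. We show that no term need detect it.

\begin{theorem}\label{thm:torsion}
For every odd $n>1$ there are a closed hyperbolic 3-manifold $M$ and an element
of $\pi_1(M)_\infty$ whose image in $\widehat{\pi_1(M)}$ has order $n$. Thus
$\pi_1(M)$ has local hidden torsion lying in $\pi_1(M)_\kappa$ for every
ordinal~$\kappa$.
\end{theorem}

The depth is the greatest possible. In particular $\widehat\pi_\kappa\ne1$ for
all $\kappa$, and $\widehat\pi$ does not embed in Bousfield's
$H\Z$-localization of $\pi$, which is always transfinitely nilpotent
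\cite{Bou}. The next theorem shows that $\pi_\infty$ also carries geometric
information. Here $\rhot$ denotes the Cheeger-Gromov invariant.

\begin{theorem}\label{thm:main}
There are closed hyperbolic 3-manifolds $M=M_0,M_1,M_2,\ldots$ and homology
equivalences $f_i\colon M_i\to M$ with the following properties.
\begin{enumerate}
\item For $i\ne j$, the manifolds $M_i$ and $M_j$ are not homology cobordant,
and neither are $M_i\times\CP^2$ and $M_j\times\CP^2$.
\item Each $\pi_1(M_i)$ has local hidden torsion in $\pi_1(M_i)_\infty$.
\item Let $G$ be any group such that $G_\infty$ is torsion-free. Then
\[
\rhot(M_i,\phi\circ f_{i*})=\rhot(M,\phi)
\]
for all $i$ and all $\phi\colon\pi_1(M)\to G$. This applies to every
torsion-free group, and to every transfinitely nilpotent group, whatever its
torsion.
\item The invariants from groups and iterated covers of prime power order listed
in \cite[Theorem~1.2(4)]{CO13} are the same for all $M_i$. So are the
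transfinite Milnor invariants of \cite{CO24}, of every length.
\end{enumerate}
\end{theorem}

The family of \cite{CO13} does not satisfy (3), because it is distinguished over
a group $G$ with $G_{\omega+1}=1$. The statement about $\CP^2$ is there for a
reason. One can make pulled-back signatures agree cheaply by tying algebraically
slice knots, and then separate the results by Casson-Gordon invariants, which
are special to dimension three. Our examples differ in a way that persists in
high dimensions.

The closest earlier result on depth is due to Mikhailov \cite{Mik}. Answering a
question of Levine, he found a finitely presented group $H$ with
$\widehat H_\infty\cong\Z/2^\infty$. It is the group of a nonorientable torus
bundle, and it is residually nilpotent, so no nontrivial element of $H$ maps into
$\widehat H_\infty$. We use his observation that a divisible module with a
nontrivial action can be local and yet lie in every lower central subgroup. The
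transfinite invariants of orientable 3-manifolds in \cite{CO24} are shown there
to be nontrivial at length $\omega$. We know of no earlier orientable 3-manifold
with $\widehat\pi_\infty\neq1$.

Here is an outline. A normal subgroup $N=[\pi,N]$ lies in $\pi_\infty$. It dies
in $\widehat\pi$ if it is finitely normally generated, but it may survive
otherwise. For Theorem~\ref{thm:torsion} we take the group of a torus
semi-bundle and replace the lattice $\Z^2$ by $O^2$, where $O$ is a number ring
of rank four with $O/2O=\F_2$. The resulting group $\Gamma$ has the homology of
a rational homology sphere in low degrees, and a method of Turaev \cite{Tur}
gives a 3-manifold $Y$ mapping onto it. The kernel of $\pi_1(Y)\to\Gamma$ lies
in $\pi_1(Y)_\infty$, and we show that it survives in a local group, where it is
not abelian. We then choose a knot in $Y$ whose Seifert surface is carried by
this kernel, and impose the relation $\lambda^n=1$ on its longitude. The new
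group has the localization of a 3-manifold group. The last step generalizes the
relation $[x,y]^{(2k-1)^2}=1$ used in \cite{CO13}.

For Theorem~\ref{thm:main} we glue two knot exteriors with comaximal Alexander
polynomials. This is a module version of the device of coprime orders used by
Cochran and Orr \cite{CoO}. It produces a curve in $\pi_\infty$ which has order
$p$ in a solvable local group. We tie knots along it as in \cite{CO13}.

Cha and Orr also defined a geometric notion, \emph{hidden torsion}, recalled in
Definition~\ref{def:hidden}. They proved that the two notions agree in
dimensions greater than three, and left dimension three open
\cite[Section~2.2]{CO13}. We settle this case.

\begin{theorem}\label{thm:independent}
There is a closed 3-manifold with hidden torsion which is not local hidden
torsion, and there is one with local hidden torsion which is not hidden torsion.
\end{theorem}

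Three points remain open. We do not know whether $n$ can be even in
Theorem~\ref{thm:torsion}, or whether the element constructed there is also
hidden torsion. And the curve along which we tie knots in
Theorem~\ref{thm:main} is not that element: we prove that it has finite order
in a local quotient, not in $\widehat\pi$ itself.

\subsubsection*{Convention}
Manifolds are compact, connected and oriented unless stated otherwise. Homology
is integral by default, and $tH$ is the torsion subgroup of $H$. We write $\Z_p$
and $\Q_p$ for the $p$-adic integers and numbers, and $\Z_{(2)}$ for the
rationals with odd denominator.

\section{Homology localization and the two kinds of hidden torsion}

\subsection{Localization and the subgroup $G_\infty$}

A group homomorphism is \emph{2-connected} if it is bijective on $H_1$ and
surjective on $H_2$. A group $K$ is \emph{local} if, for each 2-connected
homomorphism $G\to G'$ of finitely presented groups, every homomorphism $G\to K$
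extends uniquely over $G'$. The localization $G\to\widehat G$ is the initial
homomorphism from $G$ to a local group. A 2-connected homomorphism of finitely
presented groups induces an isomorphism of localizations. See
\cite[Section~2.1]{CO13}. The local groups we need are checked to be local in
Appendix~\ref{sec:appendix}.

The subgroup $G_\infty$ is the largest normal subgroup $N$ with $N=[G,N]$, and
any homomorphism $G\to Q$ sends $G_\infty$ into $Q_\infty$.

\begin{lemma}\label{lem:stallings}
A surjection $f\colon G\to Q$ with kernel $N$ is 2-connected if and only if
$N=[G,N]$. In this case $G_\infty=f^{-1}(Q_\infty)$.
\end{lemma}

\begin{proof}
The first claim follows from the exact sequence \cite{Sta}
\[
H_2(G)\to H_2(Q)\to N/[G,N]\to H_1(G)\to H_1(Q)\to0.
\]
It shows that $Q\to Q/Q_\infty$ is 2-connected. Applying it to the composite
$G\to Q/Q_\infty$ gives $f^{-1}(Q_\infty)\subset G_\infty$.
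\end{proof}

\subsection{Hidden torsion in dimension three}

\begin{definition}[\cite{CO13}]\label{def:hidden}
An element $g\in\pi_1(M)$ of infinite order is \emph{hidden torsion} if it is
nontrivial in $\pi_1(W)$ for every homology cobordism $W$ starting at $M$, and
has finite order in $\pi_1(W)$ for at least one such $W$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:independent}]
Let $P$ be the spherical space form with group $\Z/3\rtimes\Z/4$, and let $x$
generate $\Z/3$. Let $\Sigma\ne S^3$ be a homology sphere bounding a
contractible 4-manifold $V$, and take $1\neq y\in\pi_1(\Sigma)$. Put
$M=P\#\Sigma$ and $g=xy$, an element of infinite order. The abelianization
$\pi_1(M)\to\Z/4$ is 2-connected and kills $g$, so $g$ is not local hidden
torsion. In the homology cobordism $(P\times I)\natural V$, the element $g$ has
order three.

Let $W$ be any homology cobordism starting at $M$. Its double cover
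$\widetilde W$ is a $\Z/2$-homology cobordism, and hence a rational one,
starting at $L\#\Sigma\#\Sigma$, where $L$ is a lens space of order six. So
$H_2(\widetilde W;\Q)=0$, and a class in $H_1(L)$ which dies in $\widetilde W$
has zero self-linking. The lift of $g$ has order three in $H_1(L)$, so its
self-linking is nonzero. Therefore $g$ is essential in $W$, and $g$ is hidden
torsion.

For the second example let $N$ be zero surgery on the trefoil. Choose $y$ in the
commutator subgroup of $\pi_1(N)$ representing a generator of the Alexander
module. Put $M=N\#\mathbb{RP}^3$ and $g=yx$, where $x$ generates
$\pi_1(\mathbb{RP}^3)$. The map $\pi_1(M)\to\Z*\Z/2$ is 2-connected and sends
$g$ to $x$. So $g$ is local hidden torsion of order two.

Let $W$ be any homology cobordism starting at $M$. Then $H_*(W;\Q(t))=0$, so the
Blanchfield form vanishes on the kernel of
\[
\Q[t^{\pm1}]/(t^2-t+1)=H_1(M;\Q[t^{\pm1}])\longrightarrow H_1(W;\Q[t^{\pm1}]).
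\]
The form is nonsingular and $g$ represents a generator. Thus $g$ is nonzero in
the rational vector space on the right, and has infinite order in $\pi_1(W)$.
\end{proof}

\section{A torus semi-bundle group over a number ring}

\subsection{The ring}

Choose $t_1,t_2,t_3,t_4\in\Q_2$, of valuations $0,1,1,2$, such that
$\prod_i(t-t_i)(t-t_i^{-1})$ has rational coefficients and its Galois group is
the full group $\{\pm1\}^4\rtimes S_4$ of inversions and permutations of
the~$t_i$. Such numbers exist. The generic polynomial of this form has this
Galois group, its parameters being the elementary symmetric functions of the
$t_i+t_i^{-1}$. By Hilbert's irreducibility theorem with weak approximation
\cite[\S3.5]{Ser}, the rational specializations with the same group are
2-adically dense. Take one close to the polynomial with $(t_i)=(5,2,6,4)$, whose
eight roots are distinct, and apply Hensel's lemma.

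We also fix an embedding of $\Q(t_1,\ldots,t_4)$ in $\C$. Let $T$ be the
multiplicative group generated by the $t_i$, and let $T_3\subset T$ be the set
of products of at most three of the $t_i^{\pm1}$, including $1$. Put
\[
\eta=(t_1+t_1^{-1}-2)/4,\qquad O=\Z[\eta].
\]

\begin{lemma}\label{lem:ring}
\leavevmode
\begin{enumerate}
\item The group $T$ is free abelian on the $t_i$.
\item Every $w\in T_3$ has a Galois conjugate in $\Z_2^\times$. Unless $w=t_i^j$
with $j\ne\pm1$, it also has a conjugate of valuation one.
\item We have $O\subset\Z_2$ and $O/2O=\F_2$, and $O$ is a finitely generated
$\Z[4\eta]$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\prod t_i^{k_i}=1$, inverting $t_i$ alone gives $t_i^{2k_i}=1$. Since
$t_i$ has a conjugate of nonzero valuation, $k_i=0$.

(2) Powers of a single $t_i$ are conjugate to powers of the unit $t_1$, and
$t_i^{\pm1}$ is conjugate to $t_2$. There are three other Galois orbits in
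$T_3$. Each contains the following unit and element of valuation one:
\[
t_2/t_3\ \text{ and }\ t_1t_2;\qquad
t_2^2/t_4\ \text{ and }\ t_1^2t_2;\qquad
t_2t_3/t_4\ \text{ and }\ t_1t_4/t_2 .
\]

(3) We have $\eta=(t_1-1)^2/4t_1\in\Z_2$, and the other three conjugates of
$\eta$ have valuations $-3,-3,-4$. So the primitive minimal polynomial of $\eta$
has degree one modulo $2$, which gives $O/2O=\F_2$. Also $4\eta$ has a pole at
every prime of $\Q(\eta)$ where $\eta$ does, so $\eta$ is integral over
$\Z[4\eta]$.
\end{proof}

\subsection{The group and its homology}

Let $A=O^2$, with basis $e_1,e_2$. Let $B$ be the extension of $\Z/2$ by $A$
obtained by adjoining an element $r$ which acts on $A$ by $\diag(1,-1)$ and
satisfies $r^2=e_1$. Take a second copy $B'$, and define
\[
\Gamma=B*_AB',\qquad\text{identifying $v\in A\subset B$ with }
\begin{pmatrix}1+\eta&1\\ \eta&1\end{pmatrix}v\in A\subset B'.
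\]
Then $A$ is normal in $\Gamma$, and the quotient is the infinite dihedral group
$D=\langle a,b\mid a^2,b^2\rangle$. Put $s=ab$. In the coordinates of
$A\subset B$, the action of $D$ is given by
\[
a=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
s=\begin{pmatrix}1+2\eta&2\\2\eta(1+\eta)&1+2\eta\end{pmatrix}.
\]
Thus $s+s^{-1}$ acts as $2+4\eta$. By Lemma~\ref{lem:ring}(3), $A$ is a finitely
generated $\Z[s^{\pm1}]$-module, so $\Gamma$ is finitely generated. On the
8-dimensional space $A_\C=A\otimes_\Z\C$, the element $s$ has the distinct
eigenvalues $t_i^{\pm1}$.

\begin{proposition}\label{prop:homology}
The group $H_1(\Gamma)$ is a finite 2-group, and $H_2(\Gamma)=0$. There is a
class $\theta\in H_3(\Gamma)$ such that
$\cap\,\theta\colon tH^2(\Gamma)\to tH_1(\Gamma)$ is an isomorphism.
\end{proposition}

\begin{proof}
First invert $2$, and put $A'=A[\frac12]$. The formulas above show that $e_2$
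generates $A'$ over $\Z[\frac12][s^{\pm1}]$. Since $ae_2=-e_2$, the coinvariants
$H_0(D;A')$ vanish. Since $s-1$ is injective, $H_1(D;A')=0$. The group
$H_0(D;\Lambda^2A')$ is spanned by the classes $e_2\wedge s^ke_2$. Applying $a$
and then $s^k$ sends such a class to its negative, so this group vanishes too.
Also $D$ is acyclic over $\Z[\frac12]$. By the Lyndon-Hochschild-Serre spectral
sequence, every element of $H_1(\Gamma)$ or $H_2(\Gamma)$ has order a power of
two. In particular $H_1(\Gamma)$ is a finite 2-group.

Next use $\F_2$ coefficients. Let $A_0=\Z^2\subset A$ and
$B_0=\langle A_0,r\rangle$. These are the groups of the torus and of the twisted
$I$-bundle over the Klein bottle which it bounds. As $A$ is torsion-free,
$H_*(A;\F_2)=\Lambda^*(A/2A)$. So $A_0\to A$ is an $\F_2$-homology isomorphism,
and hence so is $B_0\to B$. Therefore the pairs $(B,A)$ and $(B',A)$ satisfy
3-dimensional Poincar\'e-Lefschetz duality with trivial $\F_2$ coefficients. By
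the Mayer-Vietoris sequence and the five lemma, $\Gamma$ satisfies Poincar\'e
duality with these coefficients. In particular $H_3(\Gamma;\F_2)=\F_2$.

We claim that $H_3(\Gamma)$ is not 2-divisible. Consider the composite
\[
H_3(\Gamma)\xrightarrow{\ \partial\ }H_2(A)=\Lambda^2_\Z A
\xrightarrow{\ \det\ }O\subset\Z_2,
\]
where $\partial$ is the Mayer-Vietoris boundary. The map $\det$ is equivariant
if $a$ and $b$ act on $O$ by $-1$, and $D$ acts semisimply on
$\Lambda^2A\otimes\Q$. So there is $\xi\in\Lambda^2A$ with $a\xi=b\xi=-\xi$ and
$\det\xi\ne0$. The class $2\xi$ dies in both $H_2(B)$ and $H_2(B')$, so it lies
in the image of $\partial$. Thus the composite is nonzero, which proves the
claim.

By universal coefficients, $H_2(\Gamma)$ has no element of order two, and so
$H_2(\Gamma)=0$. Also some $\theta\in H_3(\Gamma)$ reduces to the fundamental
class $\bar\theta\in H_3(\Gamma;\F_2)$. An element of order two in $H^2(\Gamma)$
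is a Bockstein $\beta\varphi$ with $0\neq\varphi\in H^1(\Gamma;\F_2)$, and
$\beta\varphi\cap\theta=\beta(\varphi\cap\bar\theta)$. This is nonzero, because
$\varphi\cap\bar\theta\ne0$ by duality and
$\beta\colon H_2(\Gamma;\F_2)\to H_1(\Gamma)$ is injective. So $\cap\,\theta$ is
an injection between 2-groups of the same finite order.
\end{proof}

\subsection{A local group in which the kernel survives}

Let $\bar D=\Z_{(2)}\rtimes\langle a\rangle$, where $a$ acts by negation. It
contains $D$, with $s=1\in\Z_{(2)}$. Since $T$ is free and $\C^\times$ is
divisible, we can choose characters $\chi_w\colon\Z_{(2)}\to\C^\times$, for
$w\in T$, with $\chi_w(1)=w$ and $\chi_{ww'}=\chi_w\chi_{w'}$. Let $V_w$ be the
2-dimensional representation of $\bar D$ induced from $\chi_w$.

\begin{proposition}\label{prop:local}
Let $Y$ be a closed 3-manifold with a 2-connected surjection
$\pi=\pi_1(Y)\to\Gamma$, and let $Z$ be the kernel. For every $n\ge1$ there are
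elements $z,z'\in Z$ and a homomorphism from $\pi$ to a local group under which
$[z,z']$ has order~$n$.
\end{proposition}

\begin{proof}
Let $N=\Ker\{\pi\to D\}$. It maps onto $A$, so $[N,N]\subset Z$.

\emph{Step 1: the homology of $N$.} The group $H_1(N)$ is a finitely generated
$\Z[s^{\pm1}]$-module, and hence so is $C=\Ker\{H_1(N)\to A\}=Z/[N,N]$. By
Lemma~\ref{lem:stallings}, $H_0(D;C)=0$. It follows that $C/(2,s-1)C=0$, since
an involution of a nonzero $\F_2$-vector space has nonzero coinvariants. By
Nakayama's lemma, $C$ is annihilated by an integral Laurent polynomial $h(s)$
with $h(1)$ odd. Such a polynomial has no root in $\Z_2^\times$, and so none in
$T_3$ by Lemma~\ref{lem:ring}(2). Therefore
\[
H:=H_1(N;\C)=A_\C\oplus C_\C
\]
is finite dimensional, and $s$ has no eigenvalue in $T_3$ on $C_\C$.

Let $\widetilde Y$ be the double cover corresponding to
$\langle s\rangle\subset D$. Since $H$ is a torsion $\C[s^{\pm1}]$-module,
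duality and universal coefficients give
$H_2(\widetilde Y;\C[s^{\pm1}])\cong\C$. This group surjects onto $H_2(N;\C)$,
so $\dim H_2(N;\C)\le1$.

\emph{Step 2: the Malcev algebra.} Let $\fm$ be the complexified Malcev Lie
algebra of $N/N_5$. It is finite dimensional and nilpotent of class at most
four, with abelianization $H$. Pushing $\pi$ out along $N\to\exp\fm$ gives an
extension of $D$ by $\exp\fm$. This extension splits: if $\tilde a$ lifts $a$
and $\tilde a^2=v$, then $\tilde av^{-1/2}$ is an involution, and likewise
for~$b$. So $D$ acts on $\fm$, and we have a homomorphism
$\pi\to\exp\fm\rtimes D$ which is the natural map on $N$.

Let $s=s_0s_u$ be the Jordan decomposition of $s$ on $\fm$. Both factors are Lie
algebra automorphisms, and both are inverted by $a$. The group
$R=\langle s_0,a\rangle$ acts semisimply, so $\fm\to H$ has an $R$-equivariant
linear section. It induces an $R$-equivariant surjection $\cL\to\fm$, where
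$\cL$ is the free nilpotent Lie algebra of class four on $H$. Let
$\fr\subset[\cL,\cL]$ be the kernel.

We have $H_2(\fm)=H_2(N/N_5;\C)$ by \cite{Nom} and passage to direct limits. The
five-term sequences for groups and for Lie algebras give exact sequences
\begin{gather*}
H_2(N;\C)\to H_2(\fm)\to(N_5/N_6)\otimes\C\to0,\\
H_2(\cL)\to H_2(\fm)\to\fr/[\cL,\fr]\to0.
\end{gather*}
The composite $H_2(\cL)\to(N_5/N_6)\otimes\C$ is the five-fold bracket map,
which is onto. Hence $H_2(N;\C)$ maps onto $\fr/[\cL,\fr]$. By Step~1 and
semisimplicity, the ideal $\fr$ is generated by one element $\varrho$, which is
zero or spans an $R$-invariant line.

\emph{Step 3: a quotient which is not metabelian.} Let $\fj\subset\fm$ be the
ideal generated by the eigenspaces of $s_0$ with eigenvalue outside $T_3$. It is
$D$-invariant, and $\fm/\fj$ has abelianization $A_\C$. Since $s_u$ acts
trivially on $A_\C$, it acts trivially on all lower central quotients of
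$\fm/\fj$. Let $\fn$ be the quotient of $\fm/\fj$ by the nontrivial
$R$-isotypic components of its fourth lower central term. Then $D$ acts on
$\fn$, and acts trivially on the fourth term~$\fn_4$.

Let $\cL_A$ be the quotient of $\cL$ by the ideal generated by $C_\C$, and let
$\bar\varrho$ be the image of $\varrho$. The algebra $\cL_A$ is free nilpotent
on eigenvectors $x_i$ and $x_i'=ax_i$ of $s_0$, with eigenvalues $t_i$ and
$t_i^{-1}$. All its eigenvalues in degrees at most three lie in $T_3$. Hence the
kernel of $\cL_A\to\fn$ is the sum of the ideal $(\bar\varrho)$ and the
nontrivial isotypic components in degree four.

We bound the $R$-invariant part of this kernel. If $\bar\varrho\neq0$, its
eigenvalue lies in $T$ and equals its own inverse, so it is $1$. The ideal
$(\bar\varrho)$ is spanned by $\bar\varrho$ and its brackets with one or two
generators. So its $s_0$-fixed part is spanned by
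\[
\bar\varrho,\qquad[[\bar\varrho,x_i],x_i'],\qquad[[\bar\varrho,x_i'],x_i]
\qquad(1\le i\le4).
\]
For each $i$, the element $a$ interchanges the last two up to sign. Thus the
$R$-invariant part of the kernel has dimension at most five. On the other hand,
the six elements
\[
\big[[x_i,x_i'],[x_j,x_j']\big]\qquad(1\le i<j\le4)
\]
of $\cL_A$ are $R$-invariant and linearly independent. At least one of them is
nonzero in $\fn$, so $[\fn_2,\fn_2]\neq0$.

The logarithms of elements of $[N,N]$ span $\fn_2$. So there are
$z,z'\in[N,N]\subset Z$ such that $[z,z']$ has nontrivial image
$c\in\exp\fn_4$.

\emph{Step 4: the local group.} Let $q\in\Z_{(2)}$ act on the $w$-eigenspace of
$s_0$ in $\fn$ by $\chi_w(q)\exp(q\log s_u)$. This extends the action of $D$ to
an action of $\bar D$ by Lie algebra automorphisms, which is trivial on $\fn_4$.
So $c$ is central of infinite order in $\exp\fn\rtimes\bar D$. Put
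\[
K=(\exp\fn\rtimes\bar D)/\langle c^n\rangle.
\]
Then $[z,z']$ has order $n$ under $\pi\to K$. The group $K$ is obtained from
$\bar D$ by four successive extensions. The first three kernels are the
$\fn_k/\fn_{k+1}$, which are direct sums of summands of modules $V_w$ with
$w\in T_3$. The last kernel is a trivial module. By
Theorem~\ref{thm:extension} and Lemma~\ref{lem:dihedral}, $K$ is local.
\end{proof}

\section{Realizing homology classes by hyperbolic 3-manifolds}

We use the following refinement of theorems of Myers and Ruberman. The
retraction in it comes from the invertibility of the cobordism.

\begin{theorem}[{Auckly, Kim, Melvin and Ruberman \cite{AKMR}}]\label{thm:hyp}
For every closed 3-manifold $N$ there are a cobordism $U$ from $N$ to a closed
hyperbolic 3-manifold $N'$, and a retraction $U\to N$, such that
$H_*(U,N;\Z[\pi_1(N)])=0$.
\end{theorem}

We call the restriction $f\colon N'\to N$ a \emph{hyperbolization}. It is a
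homology equivalence of degree one, so it induces a 2-connected surjection of
fundamental groups. The intersection forms of $U$ with coefficients pulled back
from $\pi_1(N)$ vanish, so $\rhot(N',\phi\circ f_*)=\rhot(N,\phi)$ for every
homomorphism $\phi$ on $\pi_1(N)$.

The next result is essentially due to Turaev \cite{Tur}; see also the
realization theorem of \cite{CO24}. We prove the form we need.

\begin{proposition}\label{prop:realize}
Let $X$ be a connected CW complex with $\pi_1(X)$ finitely generated. Suppose
that $\theta\in H_3(X)$ and that $\cap\,\theta\colon tH^2(X)\to tH_1(X)$ is an
isomorphism. Then there are a closed hyperbolic 3-manifold $M$ and a map
$f\colon M\to X$ with $f_*[M]=\theta$, which is surjective on $\pi_1$ and
bijective on $H_1$.
\end{proposition}

\begin{proof}
Represent $\theta$ by a map $f\colon M\to X$ from a closed 3-manifold. Add
summands $S^1\times S^2$ to make $f$ surjective on $\pi_1$. Then every class in
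$C=\Ker\{H_1(M)\to H_1(X)\}$ is represented by a knot which is null-homotopic
in~$X$. Surgery on such knots, with any framings, preserves $f_*[M]$ and
surjectivity on $\pi_1$. Surgery on a class of infinite order lowers $b_1(M)$,
so we may assume that $C$ is finite.

The isomorphism $\cap\,\theta$ is the composite
\[
tH^2(X)\to tH^2(M)\cong tH_1(M)\to tH_1(X).
\]
So $tH_1(M)$ is the direct sum of $C$ and the image of $tH^2(X)$. By naturality
of the pairing between $tH^2$ and $tH_1$, the two summands are orthogonal for
the linking form. Hence this form is nonsingular on $C$.

Suppose $C\ne0$. If some class in $C$ has nonzero self-linking, represent it by
a framed knot with rational self-linking number $\ell$, where $0<|\ell|<1$.
Otherwise two classes in $C$ have linking $\frac12$, and we represent them by a
framed link with rational linking matrix
$\left(\begin{smallmatrix}0&1/2\\1/2&0\end{smallmatrix}\right)$. In either case
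surgery preserves $b_1(M)$ and multiplies $|tH_1(M)|$ by the absolute value of
the determinant of the linking matrix, which is less than one. After finitely
many steps $C=0$. Finally, compose with a hyperbolization.
\end{proof}

\section{3-manifolds with deep local hidden torsion}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
Apply Proposition~\ref{prop:realize} to $B\Gamma$ and the class given by
Proposition~\ref{prop:homology}. We get a closed 3-manifold $Y$, with $H_1(Y)$ a
finite 2-group, and a surjection $\pi_1(Y)\to\Gamma$ which is bijective on
$H_1$. It is 2-connected because $H_2(\Gamma)=0$. Let $z,z'$ and
$\pi_1(Y)\to K$ be given by Proposition~\ref{prop:local}.

\emph{A knot with a deep longitude.} Embed a wedge of two circles representing
$z$ and $z'$ in $Y$, and thicken it to a once-punctured torus $S$. Let $E$ be
the exterior of the knot $\partial S$, and let $\lambda\in\pi_1(E)$ be its
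longitude on $S$. Then $H_1(E)=H_1(Y)\oplus\Z$ and $H_2(E)=0$. In $\pi_1(Y)$ the
element $\lambda$ is conjugate to $[z,z']^{\pm1}$. Put
\[
\Pi=\pi_1(E)/\langle\!\langle\lambda^n\rangle\!\rangle .
\]
The composite $\pi_1(E)\to\pi_1(Y)\to K$ factors through $\Pi$, and $K$ is
local. So $\lambda$ has order exactly $n$ in $\widehat\Pi$.

Let $E'$ be $E$ cut open along $S$. The group $\pi_1(E)$ is obtained from
$\pi_1(E')$ by adding a stable letter which conjugates one copy of $\pi_1(S)$ to
the other. The composite $\pi_1(E')\to\pi_1(Y)\to\Gamma$ is onto, and it kills
both copies because $z$ and $z'$ die in $\Gamma$. Sending the stable letter to a
generator of $\Z$, we obtain a surjection $\pi_1(E)\to\Gamma*\Z$ which kills
$\lambda$. The induced surjection $\Pi\to\Gamma*\Z$ is bijective on $H_1$, since
both homology groups are isomorphic to $H_1(Y)\oplus\Z$. As $H_2(\Gamma*\Z)=0$,
it is 2-connected. By Lemma~\ref{lem:stallings},
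\[
\lambda\in\Pi_\infty .
\]

\emph{Realizing the localization of $\Pi$.} Let $P=S^1\cup_ne^2$. Form
$X=E\cup(S^1\times P)$ by identifying $\partial E$ with $S^1\times S^1$, the
first factor being the meridian and the second $\lambda$. Then $\pi_1(X)=\Pi$.
Let $Y_0=E\cup(S^1\times D^2)$ be the zero surgery. Extending the identity of
$S^1$ to a map $P\to D^2$ gives a map $q\colon X\to Y_0$.

The groups $H_k(X,E)$ and $H_k(Y_0,E)$ are $\Z$ for $k=2,3$ and zero otherwise,
and $q_*$ is multiplication by $n$ on them. Since $H_2(E)=0$ and $\lambda$ is
null-homologous in $E$, it follows that $q_*$ is bijective on $H_1$, and that it
is multiplication by $n$ on $H_2\cong\Z$ and on $H_3\cong\Z$. Let
$\vartheta\in H_3(X)$ satisfy $q_*\vartheta=n[Y_0]$. For every class
$\varphi\in H^*(Y_0)$ we have
\[
q_*(q^*\varphi\cap\vartheta)=n\,(\varphi\cap[Y_0]).
\]
Taking $\varphi$ to be a generator of $H^1(Y_0)$ shows that
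$\cap\,\vartheta\colon H^1(X)\to H_2(X)$ is onto. Taking $\varphi\in tH^2(Y_0)$
shows that $\cap\,\vartheta\colon tH^2(X)\to tH_1(X)$ is an isomorphism. Here we
use that $q^*$ is bijective on $tH^2$, that $tH_1(Y_0)$ is a 2-group, and that
$n$ is odd.

Apply Proposition~\ref{prop:realize} to $(X,\vartheta)$, obtaining
$f\colon M\to X$ with $M$ hyperbolic. For $\psi\in H^1(X)$ we have
$f_*(f^*\psi\cap[M])=\psi\cap\vartheta$, so $f$ is onto on $H_2$. Hence
$\pi_1(M)\to\Pi$ is a 2-connected surjection of finitely presented groups, and
$\widehat{\pi_1(M)}\cong\widehat\Pi$. Any preimage of $\lambda$ has order $n$ in
$\widehat{\pi_1(M)}$, and it lies in $\pi_1(M)_\infty$ by
Lemma~\ref{lem:stallings}. It has infinite order in $\pi_1(M)$ because that
group is torsion-free.
\end{proof}

\section{Homology cobordism classes detected by $\pi_\infty$}

Fix a prime $p$; the prime $2$ is allowed.

\subsection{Construction of examples}

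Consider the symmetric Laurent polynomials
\[
\Delta_1=pt+1+pt^{-1},\qquad\Delta_2=pt+(p+1)+pt^{-1}.
\]
They generate the unit ideal of $\Z[t^{\pm1}]$, since $\Delta_2-\Delta_1=p$ and
$\Delta_1\equiv1\bmod p$. By Hensel's lemma, $\Delta_1$ has a root $u\in\Q_p$
and $\Delta_2$ has a root $v\in\Q_p$ with $u^{-1}\equiv v\equiv-p\bmod p^2$.
Thus $u$ has valuation $-1$, and $uv\in1+p\Z_p$. Let $K_p$ be the group of
matrices
\[
\begin{pmatrix}(uv)^k&\xi_1&\zeta\\0&v^k&\xi_2\\0&0&1\end{pmatrix},
\qquad k\in\Z,\quad\xi_1,\xi_2,\zeta\in\Q_p,
\]
modulo the normal subgroup where $k=\xi_1=\xi_2=0$ and $\zeta\in\Z_p$.
Conjugation by $\diag(uv,v,1)$ multiplies $\xi_1$, $\xi_2$ and $\zeta$ by $u$,
$v$ and $uv$. The group $K_p$ has a normal series with quotients $\Z$, $\Q_p^2$
and $\Q_p/\Z_p$, and it is local by Lemma~\ref{lem:Kp}.

Write $S^1\times S^2$ as a union of solid tori $S^1\times D_1$ and
$S^1\times D_2$. In each choose a null-homotopic knot whose adjacent lifts to
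the universal cover of the solid torus have linking number $p$, and whose
nonadjacent lifts are unlinked. (A Whitehead curve with $p$ full twists in its
clasp will do.) Frame the two knots so that their lifts have self-linking $1$
and $p+1$ respectively. Surgery turns the solid tori into manifolds $E_1$ and
$E_2$. Put $Y_p=E_1\cup E_2$.

\begin{lemma}\label{lem:seed}
There are an element $g\in\pi_1(Y_p)_\infty$ and a homomorphism
$\pi_1(Y_p)\to K_p$ under which $g$ has order $p$.
\end{lemma}

\begin{proof}
Let $\tau$ be the loop $S^1\times\mathrm{pt}$ on the common boundary torus.
Write $\pi_1(E_i)=N_i\rtimes\langle\tau\rangle$, where $N_i$ is the group of the
infinite cyclic cover. By construction $A_i=H_1(N_i)$ is
$\Z[t^{\pm1}]/(\Delta_i)$, with $\tau$ acting as $t$. The curve $\partial D_i$
is zero in $A_i$, because it does not link the lifts of the surgery curve.

Let $Z$ be the normal subgroup of $\pi=\pi_1(Y_p)$ generated by all $[x,y]$ with
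$x\in N_1$ and $y\in N_2$. The commutator map $N_1\times N_2\to Z/[\pi,Z]$ is
multiplicative in each variable and invariant under $\tau$. So $Z/[\pi,Z]$ is a
quotient of
\[
H_0(\langle\tau\rangle;A_1\otimes_\Z A_2)
=\Z[t^{\pm1}]/(\Delta_1(t),\Delta_2(t^{-1}))=0 .
\]
Therefore $Z\subset\pi_\infty$.

Send $\tau$ to $\diag(uv,v,1)$. Send $A_1$ to the entry $\xi_1$ by $t\mapsto u$,
and $A_2$ to the entry $\xi_2$ by $t\mapsto v$. The resulting homomorphisms on
$\pi_1(E_1)$ and $\pi_1(E_2)$ agree on the boundary torus, so they define
$\pi\to K_p$. Let $g=[x,y]$, where $x$ represents $t\in A_1$ and $y$ represents
$1\in A_2$. Its image is the element $\zeta=u$ of $\Q_p/\Z_p$, which has
order~$p$.
\end{proof}

Let $M'$ be a manifold given by Theorem~\ref{thm:torsion}, and let
$M\to Y_p\#M'$ be a hyperbolization. Let
$\phi_0\colon\pi_1(M)\to\pi_1(Y_p)\to K_p$ be the composite, where the first map
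kills $\pi_1(M')$. Choose a simple closed curve $\alpha\subset M$ which maps to
$g$ in $\pi_1(Y_p\#M')$. By Lemmas~\ref{lem:stallings} and~\ref{lem:seed},
\[
\alpha\in\pi_1(M)_\infty,\qquad\text{and $\phi_0(\alpha)$ has order $p$.}
\]

For a knot $J\subset S^3$, let $M(\alpha,J)$ be obtained by replacing a tubular
neighborhood of $\alpha$ with the exterior of $J$. The meridian of $J$ is glued
to a parallel of $\alpha$, and the longitude of $J$ to the meridian of $\alpha$.
There is a standard homology equivalence $M(\alpha,J)\to M$ of degree one.
Composing it with a hyperbolization gives $f_J\colon M_J\to M$.

Let $\sigma_J$ be the Levine-Tristram signature function. For any
$\phi\colon\pi_1(M)\to G$, the satellite formula
\cite[Propositions~3.2 and~5.1]{COT}, \cite[Lemma~8.7]{CO12} and the remark
after Theorem~\ref{thm:hyp} give
\begin{equation}\label{eq:satellite}
\rhot(M_J,\phi\circ f_{J*})-\rhot(M,\phi)=
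\begin{cases}
\frac1d\sum_{\omega^d=1}\sigma_J(\omega)&\text{if $\phi(\alpha)$ has order $d$,}\\[2pt]
\int_{S^1}\sigma_J(\omega)\,d\omega&\text{if $\phi(\alpha)$ has infinite order.}
\end{cases}
\end{equation}
The right side is zero when $d=1$.

Let $J_0$ be a trefoil, and let $J$ be the connected sum of the $(p,1)$-cable of
$J_0$ with $-J_0$. By \cite{Lit},
$\sigma_J(\omega)=\sigma_{J_0}(\omega^p)-\sigma_{J_0}(\omega)$ away from the
roots of the Alexander polynomial. The function $\sigma_{J_0}$ does not change
sign, and it is nonzero at some $p$-th root of unity. Therefore
\begin{equation}\label{eq:knot}
\int_{S^1}\sigma_J(\omega)\,d\omega=0,\qquad\sum_{\omega^p=1}\sigma_J(\omega)\ne0 .
\end{equation}
Our manifolds will be $M_0=M$ and $M_i=M_{m_iJ}$ for $i\geq1$, where $m_iJ$ is
the connected sum of $m_i$ copies of $J$. We put $f_0=\mathrm{id}$ and
$f_i=f_{m_iJ}$.

\subsection{Distinguishing the examples}

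We need the following special case of the main result of \cite{CO12}, combined
with Lemma~6.8 of that paper.

\begin{theorem}[Cha and Orr]\label{thm:invariance}
Suppose $G$ has a finite normal series whose quotients are torsion-free abelian
or $p$-primary abelian. If $W$ is a homology cobordism between closed
$(4k-1)$-manifolds $N$ and $N'$, then for every $\psi\colon\pi_1(W)\to G$ the
restrictions of $\psi$ satisfy $\rhot(N,\psi)=\rhot(N',\psi)$.
\end{theorem}

Cheeger and Gromov \cite{ChG} showed that for each closed 3-manifold $N$ there
is a constant $C_N$ with $|\rhot(N,\psi)|\le C_N$ for all homomorphisms $\psi$.
We use this bound in the way introduced by Cochran and Teichner \cite{CT}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)}]
By \eqref{eq:satellite} and \eqref{eq:knot}, we can choose $m_1,m_2,\ldots$
inductively so that
\[
|\rhot(M_i,\phi_0\circ f_{i*})|>\max_{j<i}C_{M_j}.
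\]
A homology cobordism between $M_i$ and $M_j$ gives one between their products
with $\CP^2$. So suppose that $W$ is a homology cobordism between
$M_i\times\CP^2$ and $M_j\times\CP^2$, with $j<i$. The map
$\pi_1(M_i)\to\pi_1(W)$ is a 2-connected homomorphism of finitely presented
groups, and $K_p$ is local. So $\phi_0\circ f_{i*}$ extends to
$\psi\colon\pi_1(W)\to K_p$.

Taking the product with $\CP^2$ preserves both ordinary and $L^2$-signatures,
and hence preserves $\rhot$. Theorem~\ref{thm:invariance}, applied to the image
of $\psi$, now gives
\[
|\rhot(M_i,\phi_0\circ f_{i*})|=|\rhot(M_j,\psi)|\le C_{M_j}.
\]
This contradicts the choice of $m_i$.
\end{proof}

\subsection{Invariants which do not distinguish them}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(2)--(4)}]
(2) The map $\pi_1(M_i)\to\pi_1(Y_p)*\pi_1(M')$ is a 2-connected surjection, and
$\widehat{\pi_1(M')}$ is a retract of the localization of the target. By
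Lemma~\ref{lem:stallings}, any preimage of the element given by
Theorem~\ref{thm:torsion} is local hidden torsion in $\pi_1(M_i)_\infty$.

(3) Since $\alpha\in\pi_1(M)_\infty$, we have $\phi(\alpha)\in G_\infty$. So
$\phi(\alpha)$ is trivial or has infinite order. In both cases the right side of
\eqref{eq:satellite} vanishes for the knot $m_iJ$, by \eqref{eq:knot}.

(4) The curve $\alpha$ lies in $\pi_1(M)_\omega$, so it dies in every nilpotent
quotient. This is the only property of the curve used in
\cite[Proposition~5.7]{CO13}. That proposition says that tying any knot along
such a curve, and then hyperbolizing, does not change the multisignatures,
Atiyah-Patodi-Singer invariants, twisted torsions and Hirzebruch-type invariants
in question, identified through $f_i$.

The invariants of \cite{CO24} are determined by $\widehat\pi$ together with the
images of the fundamental class in $H_3(\widehat\pi/\widehat\pi_\kappa)$ and
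$H_3(\widehat\pi)$. The map $f_i$ has degree one and induces an isomorphism of
localizations, so it preserves these data.
\end{proof}

\appendix

\section{Two families of local groups}\label{sec:appendix}

A $\Z G$-module $V$ is \emph{Cohn local} if every $m\times m$ matrix over $\Z G$
whose augmentation is invertible over $\Z$ acts bijectively on $V^m$. Trivial
modules are Cohn local. The property passes to direct sums, to summands, and to
pullbacks along group homomorphisms.

\begin{theorem}[{\cite[Theorem~A.2]{CO13}}]\label{thm:extension}
If $Q$ is a local group and $V$ is a Cohn local $\Z Q$-module, then every
extension $0\to V\to G\to Q\to1$ inducing the given action is a local group. In
particular abelian groups are local.
\end{theorem}

\begin{lemma}\label{lem:dihedral}
The group $\bar D$ is local, and $V_w$ is a Cohn local $\Z\bar D$-module for
every $w\in T_3$.
\end{lemma}

\begin{proof}
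A matrix over $\Z[\Z/2]$ with invertible augmentation has odd determinant in the
sign representation. So $\Z_{(2)}$ with the sign action is Cohn local, and
$\bar D$ is local by Theorem~\ref{thm:extension}.

Let $k$ be odd and put $\xi=\chi_w(1/k)$. We claim that $\Q(\xi)$ has an
embedding in $\Q_2$ which sends $\xi$ to a unit. Suppose first that $w$ has a
conjugate of valuation one. Then $X^k-w$ is irreducible over $\Q(w)$, by
Eisenstein's criterion. By Lemma~\ref{lem:ring}(2), some embedding
$\Q(w)\to\Q_2$ sends $w$ to a unit. Every 2-adic unit has a $k$-th root in
$\Z_2^\times$, so this embedding extends as required. In the remaining case
$w=t_i^j$, so $\xi=\chi_{t_i}(1/k)^j$, and the claim follows from the case
of~$t_i$.

Now take an $m\times m$ matrix over $\Z\bar D$ with invertible augmentation. For
some odd $k$, it involves only the subgroup
$\frac1k\Z\rtimes\langle a\rangle$. The two generators of this subgroup act on
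$V_w$ by $\diag(\xi,\xi^{-1})$ and by interchanging coordinates. So the
determinant of the action on $V_w^m$ lies in $\Z[\xi^{\pm1}]\subset\Z_2$. Modulo
$2$, both generators are unipotent and upper triangular in the basis $(1,1)$,
$(1,0)$. Hence the determinant is congruent to the square of the determinant of
the augmentation. It is therefore nonzero, and the action is bijective.
\end{proof}

\begin{lemma}\label{lem:Kp}
The group $K_p$ is local.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:extension}, it suffices to show that three
$\Z[t^{\pm1}]$-modules are Cohn local: $\Q_p$ with $t=u$, $\Q_p$ with $t=v$, and
$\Q_p/\Z_p$ with $t=uv$. Taking determinants, we need only consider
multiplication by a Laurent polynomial $h$ with $h(1)=\pm1$.

The polynomials $\Delta_1$ and $\Delta_2$ are primitive, and they are
irreducible because their discriminants are negative. Neither divides $h$, since
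$\Delta_1(1)=2p+1$ and $\Delta_2(1)=3p+1$. So $h(u)$ and $h(v)$ are nonzero.
Finally $h(uv)\equiv h(1)\bmod p$, so $h(uv)$ is a unit of $\Z_p$.
\end{proof}

\begin{thebibliography}{AKMR}

\bibitem[AKMR]{AKMR} D. Auckly, H. J. Kim, P. Melvin and D. Ruberman,
\emph{Equivariant hyperbolization of 3-manifolds via homology cobordisms},
arXiv:1804.03777.

\bibitem[Bou]{Bou} A. K. Bousfield, \emph{Homological localization towers for
groups and $\Pi$-modules}, Mem. Amer. Math. Soc. \textbf{10} (1977), no.~186.

\bibitem[CO12]{CO12} J. C. Cha and K. E. Orr, \emph{$L^2$-signatures, homology
localization, and amenable groups}, Comm. Pure Appl. Math. \textbf{65} (2012),
790--832.

\bibitem[CO13]{CO13} J. C. Cha and K. E. Orr, \emph{Hidden torsion, 3-manifolds,
and homology cobordism}, J. Topol. \textbf{6} (2013), 490--512;
arXiv:1101.4092.

\bibitem[CO24]{CO24} J. C. Cha and K. E. Orr, \emph{Transfinite Milnor
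invariants for 3-manifolds}, J. Eur. Math. Soc. \textbf{26} (2024), 2971--3046.

\bibitem[ChG]{ChG} J. Cheeger and M. Gromov, \emph{Bounds on the von Neumann
dimension of $L^2$-cohomology and the Gauss-Bonnet theorem for open manifolds},
J. Differential Geom. \textbf{21} (1985), 1--34.

\bibitem[CoO]{CoO} T. D. Cochran and K. E. Orr, \emph{Stability of lower central
series of compact 3-manifold groups}, Topology \textbf{37} (1998), 497--526.

\bibitem[COT]{COT} T. D. Cochran, K. E. Orr and P. Teichner, \emph{Structure in
the classical knot concordance group}, Comment. Math. Helv. \textbf{79} (2004),
105--123.

\bibitem[CT]{CT} T. D. Cochran and P. Teichner, \emph{Knot concordance and von
Neumann $\rho$-invariants}, Duke Math. J. \textbf{137} (2007), 337--379.

\bibitem[Lit]{Lit} R. A. Litherland, \emph{Signatures of iterated torus knots},
Topology of low-dimensional manifolds, Lecture Notes in Math. 722, Springer,
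1979, 71--84.

\bibitem[Mik]{Mik} R. Mikhailov, \emph{On transfinite nilpotence of the
Vogel-Levine localization}, arXiv:1406.2554.

\bibitem[Nom]{Nom} K. Nomizu, \emph{On the cohomology of compact homogeneous
spaces of nilpotent Lie groups}, Ann. of Math. \textbf{59} (1954), 531--538.

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Topics in Galois theory}, Jones and
Bartlett, 1992.

\bibitem[Sta]{Sta} J. Stallings, \emph{Homology and central series of groups},
J. Algebra \textbf{2} (1965), 170--181.

\bibitem[Tur]{Tur} V. G. Turaev, \emph{Nilpotent homotopy types of closed
3-manifolds}, Topology (Leningrad, 1982), Lecture Notes in Math. 1060, Springer,
1984, 355--366.

\end{thebibliography}

\end{document}
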